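\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Space-time fractional porous medium problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the L\'evy generators $L$ for which bounded distributional solutions of $\partial_tu=L\varphi(u)$ are unique. The sector condition on the symbol of $L$ is sufficient for every continuous nondecreasing $\varphi$, and necessary for every such $\varphi$ that is not affine. With a Caputo time derivative of order less than one, uniqueness holds for all L\'evy generators. Parallel results are proved for Dirichlet problems on arbitrary open sets. Applications include skewed fractional derivatives and the critical fractal Burgers equation.
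\end{abstract}

\maketitle

\section{Introduction}

The equation $\partial_tu=\Delta\varphi(u)$ is a classical model for groundwater flow, gas flow in porous media, and change of phase \cite{Vazquez}. In 1979, Br\'ezis and Crandall \cite{BC} proved that it needs no selection principle. For any continuous nondecreasing $\varphi$, two bounded distributional solutions with the same initial data and an integrable difference are equal. Nonlocal versions of the equation have since been widely studied, see for example \cite{BR,BV,PQRV}. Del Teso, Endal and Jakobsen \cite{TEJ1,TEJ2} extended the Br\'ezis--Crandall theorem to all \emph{symmetric} L\'evy generators, and Grillo et al.\ \cite{GMP} treated bounded solutions without integrability for the fractional Laplacian. Many generators used in practice are skewed \cite{BLM}. Nonlinear semigroup and entropy methods still apply to them \cite{CJ,CP,Grip}, but those methods select one solution and do not exclude others. Some restriction on the generator is needed, since a pure drift turns the equation into a scalar conservation law. To our knowledge, it has remained open which generators give uniqueness, and even whether a skewed fractional derivative does.

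In this paper we answer that question. Let $L$ be the generator of any L\'evy process on $\Rd$, with characteristic exponent $\psi$, and let $\varphi$ be continuous, nondecreasing and not affine. We prove that bounded distributional solutions of $\partial_tu=L\varphi(u)$ are determined by their initial data \emph{if and only if}
\begin{equation}\label{sector}
|\im\psi(\xi)|\le\kappa\,(1+\re\psi(\xi))\quad\text{for all }\xi\in\Rd
\end{equation}
for some $\kappa\ge1$. This is the sector condition from the theory of Dirichlet forms \cite{BF}. No integrability, energy or entropy condition is placed on the solutions. For $\partial_t^\beta u=L\varphi(u)$, with a Caputo derivative of order $0<\beta<1$, we prove uniqueness for \emph{every} $L$. Both results have counterparts for the Dirichlet problem on any open set. On $\Rd$ we also find the exact condition for $\partial_tu=L\varphi(u)+L_0u$, where $L_0$ is a second L\'evy generator. It gives uniqueness of bounded weak solutions for the critical fractal Burgers equation, the borderline between the well-posedness theorem of Droniou et al.\ \cite{DGV} and the counterexample of Alibaud and Andreianov \cite{AA}.

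To handle the killed generator, we draw on the treatment of linear problems by Baeumer, Luks and Meerschaert \cite{BLM}. They avoid self-adjointness by identifying the killed generator as a local limit of the free generator, using the regularization $\lambda(\lambda-L)^{-1}$ and the maximum principle. We carry this identification over to bounded measurable functions, and apply the regularization in both space and time. The duality method \cite{BCP,Pierre} then leads to a linear equation with a measurable coefficient. For symmetric $L$, this equation is controlled by an $L^2$ identity. The main new step is an entropy bound that takes its place. It is related in spirit to regularity results for measures under a differential constraint \cite{DR,GRS}, but it uses no scaling or smoothing property of $L$. Non-uniqueness is proved by the Baire category form of convex integration \cite{DS,Kirchheim}.

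\section{The resolvent of a killed L\'evy process}\label{sec2}

Let $X_t$ be a L\'evy process on $\Rd$, with law $\p^x$ when $X_0=x$. Then $\E^0[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$, where
\begin{equation}\label{LK}
\psi(\xi)=-il\cdot\xi+\xi\cdot Q\xi+\int\left(1-e^{i\xi\cdot y}+i\xi\cdot y\,I\{|y|<1\}\right)N(dy),
\end{equation}
with $l\in\Rd$, $Q$ nonnegative definite, and $N$ a L\'evy measure \cite{Sato}. On $C_b^2(\Rd)$ the generator is
\[
Lf(x)=l\cdot\nabla f(x)+\nabla\cdot Q\nabla f(x)+\int\big(f(x+y)-f(x)-y\cdot\nabla f(x)I\{|y|<1\}\big)N(dy).
\]
A hat will mark the objects that belong to the dual process $-X_t$. Since $\hat L$ maps $C_c^\infty(\Rd)$ into $L^1\cap L^\infty$, the distribution $Lv$ is defined for every $v\in L^\infty(\Rd)$. We write $\langle f,g\rangle=\int f\bar g$.

Let $\Omega\subset\Rd$ be any nonempty open set, possibly $\Rd$ itself. Functions on $\Omega$ are extended by zero. Put $\tau_\Omega=\inf\{t>0:X_t\notin\Omega\}$ and
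\[
P_t^\Omega f(x)=\E^x[f(X_t)I\{t<\tau_\Omega\}],\qquad R_\lambda=\int_0^\infty e^{-\lambda t}P_t^\Omega\,dt,\qquad K_n=nR_n .
\]
Let $\tau_k$ be the exit time from $\Omega_k=\{x\in\Omega:|x|<k,\ \dist(x,\Omega^c)>1/k\}$. Quasi-left-continuity gives $\tau_k\uparrow\tau_\Omega$ a.s.

Hunt's switching identity \cite[Theorem II.5]{Bertoin} states that $\int gP^\Omega_tf=\int f\hat P^\Omega_tg$ for $f,g\ge0$. Hence both semigroups are positive contractions on every $L^p(\Omega)$. They are strongly continuous on $L^1(\Omega)$. Indeed, this is true without killing, and for $f\ge0$ the mass removed by killing is $\int f(x)\hat\p^x[\tau_\Omega\le t]\,dx\to0$.

Let $\hat L_\Omega$ be the generator of $\hat P_t^\Omega$ on $L^1(\Omega)$, and let $L_\Omega$ be its adjoint on $L^\infty(\Omega)$. The resolvent of $L_\Omega$ is $R_\lambda$. Thus, for $v,g\in L^\infty(\Omega)$ and any one $\lambda>0$,
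\begin{equation}\label{resolvent}
v\in\D(L_\Omega)\text{ and }L_\Omega v=g\quad\Longleftrightarrow\quad v=R_\lambda(\lambda v-g).
\end{equation}
In the setting of \cite{BLM}, this operator extends the killed generator on $C_0(\Omega)$.

We say that $X_t$ \emph{leaves $\Omega$ by a jump} if, for a.e.\ $x\in\Omega$, the set $\{X_t:t<\tau_\Omega\}$ has compact closure in $\Omega$, $\p^x$-a.s.\ on $\{\tau_\Omega<\infty\}$. This holds trivially when $\Omega=\Rd$. The next result adapts \cite[Theorems 2.3 and 2.5]{BLM} to functions that need not be continuous.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item If $f\in C_c^\infty(\Omega)$, then $f\in\D(L_\Omega)\cap\D(\hat L_\Omega)$, with $L_\Omega f=Lf$ and $\hat L_\Omega f=\hat Lf$ on $\Omega$.
\item If $v\in\D(L_\Omega)$, then $Lv=L_\Omega v$ as distributions on $\Omega$.
\item Suppose that $X_t$ leaves $\Omega$ by a jump. If $v,g\in L^\infty(\Omega)$ and $Lv=g$ as distributions on $\Omega$, then $v\in\D(L_\Omega)$ and $L_\Omega v=g$.
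\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C_b^2(\Rd)$ and a stopping time $\tau$, Dynkin's formula reads
\begin{equation}\label{dynkin}
f(x)=\E^x\int_0^\tau e^{-t}(f-Lf)(X_t)\,dt+\E^x[e^{-\tau}f(X_\tau)].
\end{equation}
If $f\in C_c^\infty(\Omega)$ and $\tau=\tau_\Omega$, the last term vanishes, so $f=R_1(f-Lf)$. The same holds for the dual process. This proves (1), and (2) follows by duality.

For (3), let $v_\eps,g_\eps$ be mollifications at scale $\eps<1/k$. Then $Lv_\eps=g_\eps$ on $\Omega_k$, while $v_\eps\to v$ and $g_\eps\to g$ boundedly and a.e.\ on $\Rd$. Give $X_0$ a probability density $\rho$ with compact support in $\Omega$. Then $X_t$ has a density for every $t$. The jump times can be enumerated as functions of the increments, which are independent of $X_0$, so the position at each jump time also has a density. On $\{\tau_\Omega<\infty\}$ the exit time is a jump time, and hence $v_\eps(X_{\tau_\Omega})\to0$ a.s.\ on that event. Apply \eqref{dynkin} to $v_\eps$ and $\tau_k$, and let $\eps\to0$, to get
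\[
\left|\int v\rho-\E^\rho\int_0^{\tau_k}e^{-t}(v-g)(X_t)\,dt\right|\le\|v\|_\infty\,\E^\rho[e^{-\tau_k}I\{\tau_k<\tau_\Omega\}].
\]
If $\tau_\Omega<\infty$ then $\tau_k=\tau_\Omega$ for large $k$, and otherwise $\tau_k\to\infty$. Thus the right-hand side tends to zero, and $v=R_1(v-g)$.
\end{proof}

\begin{remark}\label{rem:jump}
Here is a standard sufficient condition for leaving by a jump. Suppose that $|\psi(\xi)|\le C(1+|\xi|^\alpha)$ and $N(dy)\ge c|y|^{-d-\alpha}dy$ for some $0<\alpha<2$. Let $\Omega$ be bounded, with $|B(z,r)\setminus\Omega|\ge cr^d$ for all $z\in\partial\Omega$ and $r>0$. For $x\in\Omega$, let $r=\dist(x,\Omega^c)/2$, and let $\tau$ be the exit time from $B(x,r)$. A rescaled bump function $f$ on this ball, with $f(x)=1$, has $\|Lf\|_\infty\le Cr^{-\alpha}$. Then \eqref{dynkin} gives $\E^x\tau\ge cr^\alpha$. By the compensation formula for jumps,
\[
\p^x[X_\tau\notin\Omega]=\E^x\int_0^\tau N(\Omega^c-X_t)\,dt\ge cr^{-\alpha}\E^x\tau\ge c'>0 .
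\]
By the strong Markov property, the path passes through only finitely many such balls before it leaves $\Omega$.
\end{remark}

Next we show that the bounded operators $n(I-K_n)$ inherit the sector condition.

\begin{lemma}\label{lem:killedsector}
If \eqref{sector} holds, then for all $n\ge1$ and all complex $f\in L^2(\Omega)$,
\[
|\im\langle n(I-K_n)f,f\rangle|\le\kappa\left(\|f\|_2^2+\re\langle n(I-K_n)f,f\rangle\right).
\]
\end{lemma}

\begin{proof}
Let $q$ be $j$ times the indicator of the open set $\Rd\setminus\overline{\Omega}_k$, and put $v=n(n-L+q)^{-1}f$ in $L^2(\Rd)$. Then $\|v\|_2\le\|f\|_2$ and
\[
\langle n(f-v),f\rangle=\langle-Lv,v\rangle+\langle qv,v\rangle+n\|f-v\|_2^2 .
\]
Plancherel's theorem and \eqref{sector} give the desired inequality with $v$ in place of $K_nf$. The Feynman--Kac formula states that
\[
v(x)=n\,\E^x\int_0^\infty\exp\Big(-nt-\int_0^tq(X_s)\,ds\Big)f(X_t)\,dt .
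\]
Let $j\to\infty$. By right continuity, the effect of $q$ in the limit is to kill the process at its entrance time into $\Rd\setminus\overline\Omega_k$. This time lies between $\tau_k$ and $\tau_\Omega$. Now let $k\to\infty$. Dominated convergence gives $v\to K_nf$ in $L^2(\Omega)$, and the inequality passes to the limit.
\end{proof}

\section{An entropy bound for commuting generators}\label{sec3}

Let $E$ be an open subset of a Euclidean space. A positive kernel $B$ on $E$ is \emph{doubly substochastic} if $B1\le1$ and $\int Bf\le\int f$ for all $f\ge0$. Fix $n\ge1$ and two commuting kernels $B_1,B_2$ of this kind, and set
\[
A_i=n(I-B_i),\qquad S_s=e^{-s(A_1+A_2)} .
\]
The operators $S_s$ are positive, and they commute with $A_1$ and $A_2$.

Adjoin a cemetery point $\partial$ to $E$, and define measures $\pi_i$ on $(E\cup\{\partial\})^2$ as follows. On $E\times E$ let $\pi_i(dx,dy)=n\,dx\,B_i(x,dy)$. Put mass on $E\times\{\partial\}$ and on $\{\partial\}\times E$ so that both marginals of $\pi_i$ equal $n\,dx$ on $E$. Under an integral against $\pi_i$ we write $f=f(x)$ and $f'=f(y)$. For functions that vanish at $\partial$, we then have
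\begin{equation}\label{pi}
\int_Eg\,A_if=\int g\,(f-f')\,d\pi_i,\qquad\qquad\int(f-f')\,d\pi_i=0 .
\end{equation}
The first identity holds for $f,g$ in dual Lebesgue spaces, and the second for $f\in L^1$. Together they imply that $\re\langle A_if,f\rangle=\frac12\int|f-f'|^2d\pi_i$.

The following estimate is the heart of the uniqueness proof. Its constant does not depend on $n$. Let $\eta(r)=(1+r)\log(1+r)-r$.

\begin{theorem}\label{th:entropy}
Assume that $S_s$ has norm at most $e^{-s/2}$ on every $L^p(E)$, $1\le p\le\infty$, and that for some $\kappa\ge1$ and all complex $f\in L^2(E)$,
\begin{equation}\label{abssector}
|\im\langle A_2f,f\rangle|\le\kappa\left(\|f\|_2^2+\re\langle(A_1+A_2)f,f\rangle\right).
\end{equation}
Let $\mu_1,\mu_2\ge0$ belong to $L^1\cap L^p$ for some $1<p\le2$. Suppose that
\[
\Lambda^{-1}\mu_1\le\mu_2\le\Lambda\mu_1,\qquad A_1\mu_1+A_2\mu_2=F\in L^\infty .
\]
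Then $\int\eta(\mu_2)\le C(1+\|F\|_\infty)\|\mu_1\|_1$, where $C$ depends only on $\kappa$ and $\Lambda$.
\end{theorem}

\begin{proof}
We follow two functionals along the flow $S_s$. One is the entropy of $\mu_2$. The other is the entropy of $\mu_2$ relative to $\mu_1$, which is bounded because the two are comparable. We will show that the dissipation of the second controls that of the first. Constants depend only on $\kappa$ and $\Lambda$.

For $s\ge0$ put
\[
\nu_i=1+S_s\mu_i,\qquad\ell=\log(\nu_2/\nu_1),\qquad m(s)=\|S_s\mu_1\|_1\le e^{-s/2}\|\mu_1\|_1,
\]
so that $\nu_i(\partial)=1$ and $\ell(\partial)=0$. Since $S_s$ is positive, $|\ell|\le\log\Lambda$. Also
\begin{equation}\label{ellbound}
|\ell|\le\nu_2|\ell|\le\Lambda|\nu_2-\nu_1|\le C\,S_s\mu_1 .
\end{equation}
Let $\Phi(t)=e^t-1-t$, $\pi=\pi_1+\pi_2$ and $\delta=\ell'-\ell$, and define
\[
H_i=\nu_i'\,\Phi\big(\log(\nu_i/\nu_i')\big),\qquad D(s)=\int H_2\,d\pi,\qquad G(s)=\int\nu_2'\,\delta^2\,d\pi .
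\]
Direct calculation gives $(\nu_i-\nu_i')\log\nu_i=H_i+\eta(\nu_i-1)-\eta(\nu_i'-1)$. Here $\log\nu_i\in L^{p/(p-1)}$ and $\eta(\nu_i-1)\in L^1$. Hence \eqref{pi} yields
\begin{equation}\label{Hid}
\int_E\log\nu_i\;A_jS_s\mu_i=\int H_i\,d\pi_j<\infty .
\end{equation}
The map $s\mapsto S_s\mu_i$ is smooth in $L^1\cap L^p$, because $A_1$ and $A_2$ are bounded. By \eqref{Hid}, the derivative of $\int\eta(S_s\mu_2)$ is $-D(s)$. Since $\|S_s\mu_2\|_p\to0$,
\begin{equation}\label{flow1}
\int_E\eta(\mu_2)=\int_0^\infty D(s)\,ds .
\end{equation}

Now let $h=\nu_2\Phi(-\ell)=\nu_2\ell-\nu_2+\nu_1$. By \eqref{ellbound}, $0\le\int h\le Cm(s)$. The partial derivatives of $h$ with respect to $\nu_2$ and $\nu_1$ are $\ell$ and $1-e^\ell$, and
\[
\ell(\nu_2-\nu_2')+(1-e^\ell)(\nu_1-\nu_1')=h-h'+\nu_2'\Phi(-\delta).
\]
Since $\delta$ is bounded, \eqref{pi} gives $-\frac d{ds}\int h=\int\nu_2'\Phi(-\delta)\,d\pi\ge cG(s)$. Therefore
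\begin{equation}\label{flow2}
\int_0^\infty G(s)\,ds\le C\|\mu_1\|_1 .
\end{equation}
In view of \eqref{flow1} and \eqref{flow2}, it remains to prove that for each $s$,
\begin{equation}\label{goal}
D\le C\big(G+(1+\|F\|_\infty)m\big).
\end{equation}

By commutativity, $A_1S_s\mu_1+A_2S_s\mu_2=S_sF$. Multiply this by $\log\nu_1=\log\nu_2-\ell$, integrate, and use \eqref{Hid} to get
\[
\int H_1\,d\pi_1+\int H_2\,d\pi_2\le\|F\|_\infty m+Z,
\]
where, by \eqref{pi} and \eqref{ellbound},
\[
Z=\int\ell(\nu_2-\nu_2')\,d\pi_2=\int\nu_2'\,\delta\,d\pi_2 .
\]
We have $\Phi(t+b)=e^b\Phi(t)+\Phi(b)+t(e^b-1)$ and $\Phi(t)\ge c\min(t^2,|t|)$. Hence $\Phi(t+b)\le C(\Phi(t)+b^2)$ when $|b|\le2\log\Lambda$. Taking $t=\log(\nu_1/\nu_1')$ and $b=-\delta$ shows that $H_2\le C(H_1+\nu_2'\delta^2)$. Thus there is a constant $C_0\ge1$, depending only on $\Lambda$, such that
\begin{equation}\label{DZ}
D\le C_0\big(|Z|+G+\|F\|_\infty m\big).
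\end{equation}

To estimate $Z$, let $r=\sqrt{\nu_2}$. From $\log t\le t-1$ we get $(r-r')^2\le H_2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Ybound}
\int r'|r-r'||\delta|\,d\pi\le\sqrt{DG},\qquad Y:=\int rr'\delta^2\,d\pi\le G+C\sqrt{DG}.
\end{equation}
Set $\theta=C_0\kappa$. Since $|t-\sin t|\le t^2$,
\begin{equation}\label{Zsplit}
|Z|\le\sqrt{DG}+\theta Y+\frac1\theta\left|\int rr'\sin(\theta\delta)\,d\pi_2\right|.
\end{equation}
We bound the last integral by applying \eqref{abssector} to
\[
f=re^{i\theta\ell}-1 .
\]
(Test functions in polar form are familiar in dissipativity problems, see e.g.\ \cite{CM}.) Since $|f|\le r-1+\theta|\ell|$, we have $f\in L^1\cap L^2$ and $\|f\|_2^2\le Cm$. By \eqref{pi},
\[
\im\langle A_2f,f\rangle=\im\int(\bar f+1)(f-f')\,d\pi_2=-\int rr'\sin(\theta\delta)\,d\pi_2 .
\]
Furthermore,
\[
|f-f'|^2=(r-r')^2+2rr'(1-\cos(\theta\delta))\le H_2+\theta^2rr'\delta^2 .
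\]
Hence the last term in \eqref{Zsplit} is at most $(\kappa/\theta)(Cm+D/2+\theta^2Y/2)$. Combining this with \eqref{DZ}, \eqref{Ybound} and the choice of $\theta$, we obtain
\[
D\le\tfrac12D+C\big(\sqrt{DG}+G+(1+\|F\|_\infty)m\big).
\]
Since $D$ is finite, \eqref{goal} follows.
\end{proof}

\section{Nonlinear fractional Cauchy problems}\label{sec4}

From now on, $\varphi:\R\to\R$ is continuous and nondecreasing, with $\varphi(0)=0$. Fix $0<T<\infty$, $0<\beta\le1$ and $u_0\in L^\infty(\Omega)$, and let $E=(0,T)\times\Omega$. The fractional integral and the Caputo derivative are
\[
\I^\beta z(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}z(s)\,ds,\qquad\partial_t^\beta u=\partial_t\I^{1-\beta}(u-u_0),
\]
where $\I^0$ is the identity. Consider the Dirichlet problem
\begin{equation}\label{P1}
\partial_t^\beta u=L\varphi(u)\ \text{ in }E;\qquad u=0\ \text{ for }x\notin\Omega;\qquad u(0)=u_0 .
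\end{equation}
As in the linear theory \cite[Section 3]{BLM}, we pass to the Volterra form. We call $u\in L^\infty(E)$ a \emph{mild solution} if, with $z=\varphi(u)$, for a.e.\ $t$ we have $\I^\beta z(t)\in\D(L_\Omega)$ and
\begin{equation}\label{mild1}
u(t)=u_0+L_\Omega\,\I^\beta z(t).
\end{equation}
We call $u$ a \emph{distributional solution} if instead $u(t)=u_0+L\,\I^\beta z(t)$ as distributions on $\Omega$, for a.e.\ $t$. This is the usual weak formulation of \eqref{P1}, integrated in time. By Lemma \ref{lem:gen}, mild solutions are distributional solutions. The two notions coincide when $X_t$ leaves $\Omega$ by a jump, and in particular when $\Omega=\Rd$.

Let $L_0$ be a second L\'evy generator, with exponent $\psi_0$ and semigroup $P_t^0$. We also consider
\begin{equation}\label{P2}
\partial_tu=L\varphi(u)+L_0u\ \text{ in }(0,T)\times\Rd;\qquad u(0)=u_0 .
\end{equation}
Here a solution is a bounded function $u$ such that, with $z=\varphi(u)$ and for a.e.\ $t$,
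\begin{equation}\label{mild2}
u(t)=u_0+L\,\I^1z(t)+L_0\,\I^1u(t)
\end{equation}
as distributions on $\Rd$.

We treat both problems together. For \eqref{P1}, ``solution'' means mild solution, and we set $L_0=0$, $\psi_0=0$ and $P_t^0=I$. For \eqref{P2} we set $\beta=1$ and $\Omega=\Rd$. The relevant condition is that for some $\kappa\ge1$,
\begin{equation}\label{S}
|\im\psi(\xi)|\le\kappa\,(1+\re\psi(\xi)+\re\psi_0(\xi))\quad\text{for all }\xi\in\Rd .
\end{equation}
For problem \eqref{P1}, this is just \eqref{sector}.

The operator $K_n$ acts on functions on $E$ in the space variable. To define its counterpart in time, let $k_n$ be the function on $(0,\infty)$ with Laplace transform $n/(n+(1+\lambda)^\beta)$. For $\beta=1$ we have $k_n(s)=ne^{-(n+1)s}$. For $\beta<1$, $e^sk_n(s)$ is the density of a standard $\beta$-stable subordinator at an independent exponential time of rate $n$. In either case $k_n\ge0$, $\int k_n=n/(n+1)$, and $k_n(s)\,ds$ converges weakly to the unit mass at zero. Put
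\[
J_nf(t)=\int_0^tk_n(s)\,P_s^0f(t-s)\,ds .
\]
Then $J_n$ and $K_n$ are commuting doubly substochastic kernels on $E$, and so are their adjoints $\hat J_n$ and $\hat K_n$. On every $L^p(E)$, the norms of $J_n$ and $\hat J_n$ are at most $n/(n+1)$. All four operators converge strongly to the identity on $L^1(E)$.

Fix a smooth function $0\le\chi\le1$ on $\Rd$ that vanishes for $|x|\le1$ and equals one for $|x|\ge2$. Let $\chi_R(x)=\chi(x/R)$. The formula for the generator shows that $\eps_R:=\|L\chi_R\|_\infty+\|L_0\chi_R\|_\infty\to0$ as $R\to\infty$. Both $P_t^\Omega\chi_R$ and $P_t^0\chi_R$ are at most $\chi_R+t\eps_R$, and $P_t^0=I$ when $\beta<1$. Hence
\begin{equation}\label{cutoff}
K_n\chi_R\le\chi_R+\frac{\eps_R}n,\qquad J_n\chi_R\le\frac n{n+1}\chi_R+\frac{\eps_R}n .
\end{equation}
Any $f\in L^\infty(E)$ is the sum of $(1-\chi_R)f\in L^1(E)$ and $\chi_Rf$. It follows that
\begin{equation}\label{inmeasure}
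K_nf\to f\quad\text{and}\quad J_nf\to f\quad\text{in measure on bounded subsets of }E.
\end{equation}

The next lemma rewrites the equation in terms of bounded operators only.

\begin{lemma}\label{lem:identity}
Let $u_1,u_2$ be solutions of \eqref{P1}, or of \eqref{P2}, with the same initial data. Put $w=e^{-t}(u_1-u_2)$ and $z=e^{-t}(\varphi(u_1)-\varphi(u_2))$. Then for every $n\ge1$,
\begin{equation}\label{identity}
(I-J_n)K_nw+(I-K_n)J_nz=0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $\mathcal G$ in the same way as $J_n$, with $k_n(s)$ replaced by $e^{-s}s^{\beta-1}/\Gamma(\beta)$. This function has Laplace transform $(1+\lambda)^{-\beta}$, and so $n(I-J_n)\mathcal G=J_n$. Thus it suffices to show that
\begin{equation}\label{duhamel}
K_nw=n\,\mathcal G(K_n-I)z,
\end{equation}
and then apply $I-J_n$. For \eqref{P1}, this follows from \eqref{mild1}, since $K_nL_\Omega=n(K_n-I)$ on $\D(L_\Omega)$.

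For \eqref{P2}, let $w_\eps,z_\eps$ be mollifications in $x$. By \eqref{mild2}, $w_\eps$ has a version that is Lipschitz in $t$, along with all its spatial derivatives. It satisfies $\partial_tw_\eps=(L_0-1)w_\eps+Lz_\eps$ and $w_\eps(0)=0$. Duhamel's formula gives $w_\eps=\mathcal GLz_\eps$. Apply $K_n$ and let $\eps\to0$ to get \eqref{duhamel}.
\end{proof}

We will apply Section \ref{sec3} to the operators
\[
A_1=n(I-\hat J_n),\qquad A_2=n(I-\hat K_n).
\]
For these, $S_s$ has norm at most $e^{-sn/(n+1)}\le e^{-s/2}$ on every $L^p(E)$.

\begin{lemma}\label{lem:sector}
If $\beta=1$ and \eqref{S} holds, then \eqref{abssector} holds with a constant independent of $n$. If $\beta<1$, the same is true for every $L$, with $A_1$ and $A_2$ interchanged.
\end{lemma}

\begin{proof}
Passing to adjoints conjugates the quadratic forms, so we may work with $J_n$ and $K_n$. Both forms have nonnegative real part. For \eqref{P1} with $\beta=1$, integrate Lemma \ref{lem:killedsector} in time.

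In the other cases, extend $f$ by zero to all $t\in\R$ and use Plancherel's theorem, with $\omega$ dual to $t$. If $\beta<1$, the symbol of $n(I-J_n)$ is $(1/n+(1+i\omega)^{-\beta})^{-1}$. Its argument is at most $\beta\pi/2$ in absolute value, which proves the claim.

For \eqref{P2}, the symbols of $n(I-J_n)$ and $n(I-K_n)$ are
\[
a_1=n-\frac{n^2}{n+1+i\omega+\psi_0},\qquad a_2=n-\frac{n^2}{n+\psi}.
\]
We have $\re a_1\ge n-n^2/(n+1+\re\psi_0)\ge\frac12\min(n,1+\re\psi_0)$, and
\[
\re a_2\ge\frac{n^2\re\psi}{|n+\psi|^2},\qquad|\im a_2|=\frac{n^2|\im\psi|}{|n+\psi|^2}\le n .
\]
Then \eqref{S} gives
\[
|\im a_2|\le\kappa\re a_2+\kappa\min(n,1+\re\psi_0)\le2\kappa\re(a_1+a_2).\qedhere
\]
\end{proof}

Now we show that the solutions of the dual problem do not concentrate as $n\to\infty$.

\begin{lemma}\label{lem:dual}
Assume that $\beta<1$ or that \eqref{S} holds. Let $a:E\to[\Lambda^{-1},\Lambda]$ be measurable. For every $F\in L^1(E)$, the equation
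\begin{equation}\label{dualeq}
A_1h+A_2(ah)=F
\end{equation}
has a unique solution $h=T_nF\in L^1(E)$, and $\|T_nF\|_1\le2\|F\|_1$. If $b_n$ is bounded in $L^\infty(E)$ and tends to zero in measure on bounded sets, then $\int b_nT_nF\to0$.
\end{lemma}

\begin{proof}
With $y=(1+a)h$, the equation becomes $y=My+F/n$, where
\[
My=\hat J_n\Big(\frac y{1+a}\Big)+\hat K_n\Big(\frac{ay}{1+a}\Big).
\]
The positive operator $M$ has norm at most $1-[(n+1)(1+\Lambda)]^{-1}$ on $L^1$, and at most $2$ on $L^\infty$. By interpolation, its norm on $L^p$ is less than one for some $1<p\le2$ that depends on $n$. The Neumann series shows that $T_n$ is well defined and positive, and preserves $L^1\cap L^p$. For $F\ge0$, integrating \eqref{dualeq} gives $\int F\ge\frac n{n+1}\int h$. Hence $\|T_n\|\le2$ on $L^1$.

For the last assertion, this bound allows us to assume that $F$ is nonnegative and bounded, with bounded support. Write $h_n=T_nF$. By Lemma \ref{lem:sector}, Theorem \ref{th:entropy} applies to the pair $h_n,ah_n$ in one order or the other. In either case $\sup_n\int\eta(h_n/\Lambda)<\infty$. Thus
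\[
\sup_n\int_{\{h_n>\lambda\}}h_n\to0\quad\text{as }\lambda\to\infty .
\]
Next multiply \eqref{dualeq} by $\chi_R$ and integrate. For large $R$, \eqref{cutoff} gives
\[
0=\int\chi_RF\ge\frac12\int\chi_Rh_n-(1+\Lambda)\eps_R\|h_n\|_1 ,
\]
so that $\sup_n\int\chi_Rh_n\to0$ as $R\to\infty$. Finally,
\[
\int|b_n|h_n\le\|b_n\|_\infty\left(\int_{\{h_n>\lambda\}}h_n+\int\chi_Rh_n\right)+\lambda\int_{\{|x|\le2R\}}|b_n| .
\]
Let $n\to\infty$, and then $\lambda,R\to\infty$.
\end{proof}

\begin{theorem}\label{th:unique}
Assume that $\beta<1$ or that \eqref{S} holds. Then for every continuous nondecreasing $\varphi$ and every $u_0\in L^\infty(\Omega)$, problem \eqref{P1}, respectively \eqref{P2}, has at most one bounded solution.
\end{theorem}

\begin{proof}
Let $w,z$ be as in Lemma \ref{lem:identity}, and let $\eps>0$. Since $\varphi$ is uniformly continuous on bounded sets, there is $\Lambda\ge1$ such that $|z|\le\eps+\Lambda|w|$ and $\|w\|_\infty\le\eps\Lambda$. Where $w\ne0$ we have $z/w\ge0$, and we let $a$ be the point of $[\Lambda^{-1},\Lambda]$ nearest to $z/w$. Elsewhere $z=0$, and we let $a=1$. Then $|aw-z|\le\eps$.

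Fix $g\in C_c^\infty(E)$, and let $F=-\hat Lg$ on $E$. By Lemma \ref{lem:gen}(1), $A_2g=\hat K_nF\to F$ in $L^1(E)$. The operator $A_1$ is invertible on $L^1(E)$, since $\|\hat J_n\|<1$. Put
\[
h_n=T_nA_2g,\qquad f_n=A_1^{-1}(g-ah_n).
\]
Because $A_1$ and $A_2$ commute, \eqref{dualeq} gives $A_2f_n=h_n$. Multiply \eqref{identity} by $nf_n$ and integrate, to obtain $\int(K_nw)(g-ah_n)+\int(J_nz)h_n=0$. That is,
\[
\int(K_nw)\,g=\int(aw-z)h_n+\int b_nh_n,\qquad b_n=a(K_nw-w)-(J_nz-z).
\]
We have $h_n-T_nF\to0$ in $L^1$. Hence the last integral tends to zero, by \eqref{inmeasure} and Lemma \ref{lem:dual}. Letting $n\to\infty$ gives $|\int wg|\le2\eps\|F\|_1$. Since $\eps$ and $g$ are arbitrary, $w=0$.
\end{proof}

\begin{remark}
The proof uses only that $wz\ge0$, that $z=0$ where $w=0$, and that $|z|\le\eps+\Lambda_\eps|w|$ for every $\eps>0$. Under the same hypotheses, it therefore gives uniqueness of bounded mild solutions of the linear Fokker--Planck equation $\partial_t^\beta u=L(c\,u)$, for any bounded measurable $c(t,x)\ge0$.
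\end{remark}

We turn to the converse, with $\beta=1$. Regard \eqref{mild1} or \eqref{mild2} as a \emph{linear} equation for a pair $V=(u,z)\in L^\infty(E;\R^2)$. Its set of solutions is convex and weak-$*$ closed. For \eqref{mild1}, closedness follows from \eqref{resolvent}. This set is also invariant under the addition of
\[
\mathcal PW=(LW,\ \partial_tW-L_0W)\big|_E,\qquad W\in C_c^\infty(E).
\]
For \eqref{mild2} this holds because $L$ and $L_0$ commute. For \eqref{mild1} it holds because $L_\Omega W=LW$ on $\Omega$, by Lemma \ref{lem:gen}(1). When \eqref{S} fails, such perturbations can oscillate in any nonvertical direction of the $(u,z)$ plane.

\begin{lemma}\label{lem:waves}
Suppose that \eqref{S} fails for every $\kappa$. Let $\zeta\in C_c^\infty(E)$ be real, and let $\sigma\in\R$. Then there are $W_k\in C_c^\infty(E)$ and phases $\theta_k=\xi_k\cdot x+\omega_kt$, with $|\xi_k|\to\infty$, such that
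\[
\mathcal PW_k-(1,\sigma)\,\zeta\cos\theta_k\to0\quad\text{uniformly on }E .
\]
\end{lemma}

\begin{proof}
Choose $\xi_k$ such that $\gamma_k=\im\psi(\xi_k)$ satisfies
\[
1+\re\psi(\xi_k)+\re\psi_0(\xi_k)=o(|\gamma_k|).
\]
Then $|\xi_k|\to\infty$, since $\psi$ is continuous. By \eqref{LK},
\[
\psi(\xi)+\psi(\xi')-\psi(\xi+\xi')=-2\xi\cdot Q\xi'+\int(1-e^{i\xi\cdot y})(1-e^{i\xi'\cdot y})N(dy).
\]
The Cauchy--Schwarz inequality bounds the modulus of this by $2(\re\psi(\xi)\re\psi(\xi'))^{1/2}$. Since $|\psi(\xi')|\le C(1+|\xi'|^2)$, Fourier inversion in $x$ gives
\[
L(\zeta e^{i\xi\cdot x})=-\psi(\xi)\,\zeta e^{i\xi\cdot x}+O\big(1+\sqrt{\re\psi(\xi)}\,\big)
\]
uniformly in $(t,x)$. The same estimate holds for $L_0$ and $\psi_0$. Take
\[
\omega_k=-\sigma\gamma_k-\im\psi_0(\xi_k),\qquad W_k=-\gamma_k^{-1}\zeta\sin\theta_k .
\]
Then $LW_k=\zeta\cos\theta_k+o(1)$, and
\[
(\partial_t-L_0)W_k=-\gamma_k^{-1}\big(\omega_k+\im\psi_0(\xi_k)\big)\zeta\cos\theta_k+o(1)=\sigma\zeta\cos\theta_k+o(1).\qedhere
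\]
\end{proof}

The proof of the next result follows the scheme of \cite{DS,Kirchheim}.

\begin{proposition}\label{prop:baire}
Let $\beta=1$, and suppose that \eqref{S} fails. Let $\mathcal K$ be the convex hull of the graph of $\varphi$ over $[c_1,c_2]$, and let $U$ be its interior. Suppose that the linear equation has a continuous solution $V^0$ with values in a compact subset of $U$. Then \eqref{P1}, respectively \eqref{P2}, has uncountably many solutions with values in $[c_1,c_2]$.
\end{proposition}

\begin{proof}
We work in $L^2(E,e^{-|x|}dt\,dx;\R^2)$, with norm $\|\cdot\|$. Let $\mathcal X_0$ be the set of functions $V^0+\mathcal PW$, $W\in C_c^\infty(E)$, whose values lie in a compact subset of $U$. Let $\mathcal X$ be its weak closure. Both sets are convex, and $\mathcal X$ is compact and metrizable in the weak topology. Every element of $\mathcal X$ takes values in $\mathcal K$ and solves the linear equation.

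For $P\in\mathcal K$, put $\lambda(P)=\max\{|e|:P\pm e\in\mathcal K\}$. This function is upper semicontinuous. It vanishes exactly at the extreme points of $\mathcal K$, which lie on the graph of $\varphi$. For $P\in U$ it equals $\sup\{|e|:P\pm e\in U\}$, so it is continuous on $U$.

We claim that for each $V\in\mathcal X_0$ there are $V_k\in\mathcal X_0$ with
\begin{equation}\label{perturb}
V_k\rightharpoonup V,\qquad\lim_{k\to\infty}\|V_k-V\|\ge\tfrac14\|\lambda(V)\| .
\end{equation}
At each point of $E$, choose a nonvertical vector $e$ with $V\pm e\in U$ and $|e|>\lambda(V)/2$. By continuity, these conditions persist on all small closed balls about that point. The Vitali covering theorem provides finitely many disjoint balls of this kind, with vectors $e_j$, and smooth functions $0\le\zeta_j\le1$ supported in them, such that
\[
\sum_j\|\zeta_je_j\|^2\ge\tfrac18\|\lambda(V)\|^2 .
\]
By Lemma \ref{lem:waves}, there are functions
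\[
V_k=V+\mathcal PW_k=V+\sum_j\zeta_je_j\cos\theta_{j,k}+o(1),
\]
with an error that is uniform on $E$. Apart from this error, the values of $V_k$ lie in a fixed compact subset of $U$. Hence $V_k\in\mathcal X_0$ for large $k$. The Riemann--Lebesgue lemma gives $V_k\rightharpoonup V$ and $\|V_k-V\|^2\to\frac12\sum_j\|\zeta_je_j\|^2$. This proves \eqref{perturb}.

In particular, the convex set $\mathcal X$ has more than one point, so it has no isolated points. The norm is lower semicontinuous on $\mathcal X$. By Baire's theorem its points of continuity form a residual set, which is therefore uncountable. Let $V$ be such a point. Every sequence in $\mathcal X$ that converges weakly to $V$ then converges in norm. Hence some sequence $V_j\in\mathcal X_0$ converges to $V$ in norm and a.e.

For $0<\eps<1$, the functions $(1-\eps)V_j+\eps V^0\in\mathcal X_0$ converge a.e.\ to $V^\eps=(1-\eps)V+\eps V^0$. This limit has values in $U$, where $\lambda$ is continuous, and $\lambda(V^\eps)\ge(1-\eps)\lambda(V)$. Thus we can find $\tilde V_j\in\mathcal X_0$ with $\tilde V_j\to V$ in norm and $\liminf\|\lambda(\tilde V_j)\|\ge\|\lambda(V)\|$. Apply \eqref{perturb} to each $\tilde V_j$, and take a diagonal sequence. It converges weakly to $V$, and the lower limit of its distance from $V$ is at least $\|\lambda(V)\|/4$. Hence $\lambda(V)=0$ a.e. This means that $V=(u,\varphi(u))$, where $u$ is a solution with values in $[c_1,c_2]$.
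\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{th:main}
Let $L$ be any L\'evy generator, and let $\varphi$ be continuous, nondecreasing and not affine. If $\Omega\ne\Rd$, assume also that $\varphi$ takes both signs. Then the following are equivalent, for problem \eqref{P1} and for problem \eqref{P2}:
\begin{enumerate}
\item for every $u_0\in L^\infty(\Omega)$ there is at most one bounded solution;
\item either $\beta<1$, or \eqref{S} holds for some $\kappa$.
\end{enumerate}
If \textup{(2)} fails and $\varphi(r)=|r|^{m-1}r$, with $m>0$ and $m\ne1$, then every bounded continuous $u_0$ has uncountably many bounded solutions.
\end{theorem}

\begin{proof}
Theorem \ref{th:unique} shows that (2) implies (1). Suppose that (2) fails, and choose $[c_1,c_2]$ on which $\varphi$ is not affine. Then $U$ is nonempty. If $\Omega=\Rd$, any constant $V^0=(c,z_0)\in U$ solves the linear equation with $u_0=c$, and Proposition \ref{prop:baire} applies. If $\Omega\ne\Rd$, enlarge the interval so that $\varphi(c_1)<0<\varphi(c_2)$. Then $U$ contains a point $(c,0)$, and we use this point as $V^0$.

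Now let $\varphi$ be the power function. For the interval $[-1,1]$, the set $U$ is nonempty, open, convex and symmetric, so it contains the origin. The set for $[-R,R]$ is its image under $(u,z)\mapsto(Ru,R^mz)$. For large $R$, it therefore contains the segment $[-\|u_0\|_\infty,\|u_0\|_\infty]\times\{0\}$. Take $V^0=(P_t^0u_0,0)$.
\end{proof}

\begin{remark}
When (2) fails on $\Rd$, neither positivity nor integrability restores uniqueness. For positivity, apply the proof to a power function on an interval with $c_1>0$. For integrability, let $\varphi(r)=|r|^{m-1}r$, $L_0=0$ and $u_0=0$, and put
\[
\rho(x)=e^{-|x|}+\int_{|y|\ge1}e^{-|x+y|}N(dy).
\]
This function is positive, continuous, bounded and integrable. Repeat the proof of Proposition \ref{prop:baire} for the variables $(u/\rho,z/\rho^m)$, with $[c_1,c_2]=[-1,1]$ and $V^0=0$. Choose the balls so small that $\rho$ is nearly constant on each of them. At distance more than one from the spatial support of $\zeta$ we have $|LW_k|\le C_\zeta\|W_k\|_\infty\,\rho$, so the errors in Lemma \ref{lem:waves} still tend to zero uniformly in the new variables. The result is an uncountable family of solutions with zero initial data and $|u(t,x)|\le\rho(x)$.
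\end{remark}

\section{Applications}\label{sec5}

Condition \eqref{S} involves only the symbols, and is easy to check. The examples below concern uniqueness. For the construction of solutions we refer to \cite{Alibaud,CJ,CP,Grip}.

\begin{example}\label{ex1}
Let $1<\alpha<2$, $a\in\R$, and $b,c\ge0$ with $b+c>0$. The stable process with exponent
\[
\psi(\xi)=ia\xi-b(i\xi)^\alpha-c(-i\xi)^\alpha
\]
has $\re\psi(\xi)=(b+c)|\cos(\pi\alpha/2)|\,|\xi|^\alpha$, so \eqref{sector} holds. On $\Omega=(0,1)$, the killed generator is expressed by Riemann--Liouville derivatives \cite[Theorem 4.3]{BLM}, and \eqref{P1} becomes
\[
\partial_t^\beta u=-a\,\partial_x\varphi(u)+b\,\mathbb D^\alpha_{[0,x]}\varphi(u)+c\,\mathbb D^\alpha_{[x,1]}\varphi(u).
\]
For every $0<\beta\le1$, this problem has at most one bounded mild solution. If $b$ and $c$ are both positive, then Remark \ref{rem:jump} applies, and there is at most one bounded distributional solution. On $\Omega=\R$, distributional solutions are unique in the one-sided cases as well.
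\end{example}

\begin{remark}
The hypothesis of Lemma \ref{lem:gen}(3) cannot be dropped. Take $a=c=0$ in Example \ref{ex1}. Then $v(x)=x^{\alpha-1}$ satisfies $Lv=0$ on $(0,1)$, compare \cite[Remark 4.8]{BLM}. Hence $u(t)=v$ and $u(t)=P_t^\Omega v$ are two bounded distributional solutions of the linear problem with $\beta=1$. Only the second is mild. The process can reach the right endpoint without jumping, and the distributional formulation misses the boundary condition there.
\end{remark}

\begin{example}
For $0<\alpha\le1$, the stable exponents on $\R$ are positive multiples of
\[
\psi(\xi)=\begin{cases}ia\xi+|\xi|^\alpha\big(1-i\gamma\tan(\pi\alpha/2)\sgn\xi\big),&\alpha<1,\\[2pt]
ia\xi+|\xi|\big(1+i\gamma\frac2\pi\sgn\xi\,\log|\xi|\big),&\alpha=1,\end{cases}
\]
where $|\gamma|\le1$ is the skewness. Consider $\partial_tu=L\varphi(u)$ on $\R$, with $\varphi$ not affine. For $\alpha<1$, uniqueness holds if and only if $a=0$, whatever the skewness. For $\alpha=1$, it holds if and only if $\gamma=0$, whatever the drift. Thus an arbitrarily small skewness destroys uniqueness at $\alpha=1$, although the process has smooth densities.
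\end{example}

\begin{example}
Let $X_t$ be strictly $\alpha$-stable on $\Rd$, with any spectral measure that is not concentrated on a hyperplane. Then $\psi$ is continuous and homogeneous of degree $\alpha$, and $\re\psi>0$ on the unit sphere. Hence \eqref{sector} holds. A drift may be added when $\alpha\ge1$. Condition \eqref{sector} is preserved under sums, so it also holds for independent strictly stable coordinates whose indices differ. For all these generators, bounded distributional solutions of $\partial_t^\beta u=L\varphi(u)$ on $\Rd$ are unique for $0<\beta\le1$. So are bounded mild solutions on any open set.
\end{example}

\begin{example}
Let $F$ be locally Lipschitz, and consider the fractal conservation law
\begin{equation}\label{burgers}
\partial_tu+\partial_xF(u)+(-\Delta)^{\alpha/2}u=0\quad\text{on }(0,T)\times\R .
\end{equation}
It is well posed in $L^\infty$ for $\alpha>1$ \cite{DGV}. For $\alpha<1$ and $F(u)=u^2/2$, weak solutions need not be unique \cite{AA}. In the critical case $\alpha=1$, entropy solutions are unique \cite{Alibaud}, and the periodic Burgers equation has global smooth solutions \cite{KNS}. These results do not exclude other bounded weak solutions.

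Given two solutions bounded by $M$, let $c$ be a Lipschitz constant for $F$ on $[-M,M]$. Put $\varphi(r)=F(r)-F(0)+cr$ on that interval, and continue it by constants. Then \eqref{burgers} is \eqref{P2} with
\[
L=-\partial_x,\qquad L_0=c\,\partial_x-(-\Delta)^{\alpha/2}.
\]
Condition \eqref{S} reads $|\xi|\le\kappa(1+|\xi|^\alpha)$, and it holds exactly when $\alpha\ge1$. Hence \emph{bounded weak solutions of \eqref{burgers} are unique for $\alpha=1$}, with no restriction on their size. For $\alpha<1$, Proposition \ref{prop:baire} gives non-uniqueness for every $F$ that is not affine, even from constant initial data. The same conclusions hold on $\Rd$ for a flux $F(u)\,e$ with a fixed direction $e$. Our method does not cover general vector fluxes.
\end{example}

\begin{example}
Finally, let $L=-\partial_x$, so that \eqref{P1} on $\R$ is the conservation law
\[
\partial_t^\beta u+\partial_x\varphi(u)=0
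\]
with a nondecreasing flux. For $\beta=1$, Theorem \ref{th:main} recovers the classical fact that weak solutions of a nonlinear conservation law are not unique. For every $\beta<1$ they are unique. The memory in the time derivative makes an entropy condition unnecessary.
\end{example}

\end{document}
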